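\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[The Ore condition and a telescoping sum]{The Ore condition, the
lamplighter group, and a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a nonzero ring and let $G$ be a group with a subgroup
$\Z/d\Z\wr\Z$, where $d\ge2$ and $\Z$ is generated by $x$. We give a
short proof that $kG$ fails the Ore condition, and that no overring of
$kG$ in which $1-x$ is a unit is flat over $kG$. For commutative $k$
these results are due to Linnell, L\"uck and Schick, and to Dicks. The
simpler of the two earlier proofs, that of Dicks, applies Fox calculus
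to an infinite presentation of the wreath product. We replace this by
one multiplication in $kG$ and a comparison of supports.
\end{abstract}

\keywords{Ore condition, lamplighter group, flat module, affiliated
operators}
\subjclass[2020]{Primary: 16U20; Secondary: 16S34, 46L99}

\maketitle

\section{Notation and Terminology}

Rings have an identity element, which is shared by their subrings.
Throughout, $k$ is a nonzero ring, not necessarily commutative, and
$d\ge2$ is an integer. The \emph{support} of an element of a group ring
$kG$ is the finite set of group elements which occur in it with nonzero
coefficient.

In the lamplighter group $\Z/d\Z\wr\Z$, we write $a$ for a generator of
$\Z/d\Z$ and $x$ for a generator of $\Z$, and we put $a_i=x^iax^{-i}$.
The group is then $B\rtimes\langle x\rangle$, with base group
$B=\bigoplus_{i\in\Z}\langle a_i\rangle$. If $H\ne1$ is any finite
group, then $H\wr\Z$ contains $\Z/d\Z\wr\Z$ for some $d\ge 2$, with the
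same $x$. So the results below cover all groups containing $H\wr\Z$.

\begin{definition}
An element $u$ of a ring $R$ is a \emph{left zerodivisor} if
$u\gamma=0$ for some nonzero $\gamma\in R$. Right zerodivisors are
defined symmetrically, and a \emph{non-zerodivisor} is an element which
is neither. The \emph{left Ore condition} asks that for every $r\in R$
and every non-zerodivisor $s\in R$, the equation $ur=vs$ have a solution
$u,v\in R$ in which $u$ is a non-zerodivisor. The \emph{right Ore
condition} asks the same of $ru=sv$.
\end{definition}

These are the conditions for $R$ to have a classical left, respectively
right, ring of quotients. When $k$ is a field, both hold for $kG$ if $G$
is elementary amenable and its finite subgroups have bounded order, and
both fail if $G$ has a nonabelian free subgroup; see
\cite[Theorem~1.2]{KLM} and
\cite[Proposition~2.2 and Theorem~2.3]{Linnell}. Linnell, L\"uck and
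Schick \cite{LLS} showed that they also fail for the lamplighter groups,
which settled Problem~12.47 of the Kourovka Notebook. Their paper
contains two proofs: their own, and a simpler one by Warren Dicks. The
later accounts \cite{Elek,Linnell} quote the theorem without reproving
it, and Dicks' proof is the simplest earlier one known to us.

The same paper treats flatness for two rings of operators. Let
$\mathcal N(G)$ be the von Neumann algebra of $G$, acting on
$\ell^2(G)$, and let $\mathcal U(G)$ be its algebra of affiliated
operators. The division closure $\mathcal D(G)$ is the smallest subring
of $\mathcal U(G)$ which contains $\C G$ and is closed under taking
those inverses that exist in $\mathcal U(G)$. We need just one fact
about these rings, and only in Corollary~\ref{Coperators}: every
non-zerodivisor of $\mathcal N(G)$ is a unit of $\mathcal U(G)$
\cite[Theorem~8.22(1)]{Lueck}.

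\section{Results and proof}

Our aim is the following pair of theorems, which for commutative $k$
are the results of \cite{LLS}.

\begin{theorem}\label{Tflat}
Suppose that $\Z/d\Z\wr\Z$ is a subgroup of $G$, and that $kG$ is a
subring of a ring $Q$ in which $1-x$ is a unit. Then $Q$ is flat neither
as a right nor as a left $kG$-module.
\end{theorem}

\begin{theorem}\label{Tore}
Suppose that $\Z/d\Z\wr\Z$ is a subgroup of $G$. In every solution
$u,v\in kG$ of $u(1-a)=v(1-x)$, the element $u$ is a left zerodivisor.
The ring $kG$ satisfies neither the left nor the right Ore condition.
\end{theorem}

Both come from one lemma. For $n\ge1$, let $c_n\in kB$ be the sum of
the elements of the finite group
$C_n=\langle a_i\mid 1\le|i|\le n\rangle$. Following Dicks, put
\[
\gamma_n=(1-a)c_n .
\]
Since $a\notin C_n$, we have $\gamma_n\ne0$.

\begin{lemma}\label{Lkey}
Suppose that $\Z/d\Z\wr\Z$ is a subgroup of $G$, and that $u,v\in kG$
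satisfy $u(1-a)=v(1-x)$. Then $u\gamma_n=0$ for all sufficiently
large~$n$.
\end{lemma}

\begin{proof}
Multiply the equation on the right by $\sum_{i=-n}^{n}x^ic_n$. On the
left-hand side only the term $i=0$ survives, because
$(1-a)x^ic_n=x^i(1-a_{-i})c_n=0$ for $1\le|i|\le n$. The right-hand side
telescopes. Thus
\begin{equation}\label{Ekey}
u\gamma_n=v(x^{-n}-x^{n+1})c_n. \tag{$*$}
\end{equation}
Let $S$ be the union of the supports of $u$ and $v$. The left-hand side
of \eqref{Ekey} is supported in $SB$, and the right-hand side in
$Sx^{-n}B\cup Sx^{n+1}B$. Now $SB$ meets $Sx^mB$ only if the finite set
$S^{-1}S$ meets $x^mB$. This happens for only finitely many $m\in\Z$, as
the cosets $x^mB$ are pairwise disjoint. So for large $n$ the two sides
of \eqref{Ekey} have disjoint supports, and both are zero.
\end{proof}

It is enough to prove each theorem on one side. Indeed,
$g\mapsto g^{-1}$ induces an isomorphism
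$(kG)^{\mathrm{op}}\cong k^{\mathrm{op}}G$ which takes $1-x$ to its unit
multiple $-x^{-1}(1-x)$, so the other side follows on passing to
opposite rings.

\begin{proof}[Proof of Theorem \ref{Tflat}]
Let $K$ be the kernel of the map of left $kG$-modules
\[
(kG)^2\longrightarrow kG,\qquad (u,v)\longmapsto u(1-a)-v(1-x).
\]
If $Q$ is a flat right $kG$-module, then $Q\otimes_{kG}K\to Q^2\to Q$ is
exact, the second map being given by the same formula. That map kills
$\bigl(1,(1-a)(1-x)^{-1}\bigr)$, so this pair is a finite sum
$\sum_jq_j(u_j,v_j)$ with $q_j\in Q$ and $(u_j,v_j)\in K$. In particular
$1=\sum_jq_ju_j$. For large $n$, Lemma~\ref{Lkey} now gives
$\gamma_n=\sum_jq_ju_j\gamma_n=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tore}]
The first assertion follows from Lemma~\ref{Lkey}, as $\gamma_n\ne0$. If
$w(1-x)=0$ or $(1-x)w=0$, then the support of $w$ is a finite set
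invariant under multiplication by $x$ on one side. Since $x$ has
infinite order, this forces $w=0$. Hence $1-x$ is a non-zerodivisor, and
the left Ore condition fails for $r=1-a$ and $s=1-x$.
\end{proof}

\begin{corollary}\label{Coperators}
Suppose that $\Z/d\Z\wr\Z$ is a subgroup of $G$ and that $k$ is a
subring of $\C$. Then $\mathcal D(G)$ and $\mathcal U(G)$ both fail to
be flat over $kG$, on either side.
\end{corollary}

\begin{proof}
A vector in $\ell^2(G)$ fixed by $x$ is constant on each of the infinite
cosets $\langle x\rangle g$, and so is zero. Thus $1-x$ and its adjoint
$1-x^{-1}$ are injective, which makes $1-x$ a non-zerodivisor of
$\mathcal N(G)$. It is therefore a unit of $\mathcal U(G)$, hence of
$\mathcal D(G)$, and Theorem~\ref{Tflat} applies.
\end{proof}

\section{Comparison with the earlier proofs}

The first proof in \cite[\S2]{LLS} is for fields, and splits into two
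cases according to the characteristic. One case uses homological
dimensions and the work of Bieri and Strebel \cite{BS} on almost
finitely presented groups. The other is a calculation modulo the square
of the augmentation ideal of $kB$.

Dicks' proof \cite[\S3]{LLS} is the closest to ours, and we owe it two
ideas: the annihilator $\gamma_n$, and the use of the pair
$\bigl(1,(1-a)(1-x)^{-1}\bigr)$ to test flatness. The deduction of
Corollary~\ref{Coperators} also follows \cite{LLS}. What is new here is
the proof that $u\gamma_n=0$, which is the main step. Dicks starts from
a full set of defining relations for $\Z/d\Z\wr\Z$. He uses the
exactness of the associated Fox complex, which comes from the universal
cover of the presentation complex, to write $u$ as a combination of Fox
derivatives of the relators. He then computes these derivatives and
checks that $\gamma_n$ annihilates those which occur. A change of rings
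carries the flatness statement over to larger groups.

That route finds generators for the module of all solutions of
$u(1-a)=v(1-x)$, which is more than the theorems require. The identity
\eqref{Ekey} is obtained without solving the equation. It needs no
presentation, no exactness theorem and no derivatives, and it holds
directly in the group ring of the larger group.

In fact we never used that the $a_i$ commute. Let $a,x$ be elements of
any group $G$ such that $x$ has infinite order, the conjugates
$a_i=x^iax^{-i}$ generate a locally finite group $B$, and
$a\notin\langle a_i\mid i\ne0\rangle$. Then $C_n$ is finite,
$\gamma_n\ne0$, and the cosets $x^mB$ are pairwise disjoint. So all the
results of Section~2 hold for $G$, $a$ and $x$, with the same proofs.

\end{document}
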